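\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Intermediate Entropies via the Pinsker Factor]{Intermediate Entropies for Skew Product Diffeomorphisms via the Pinsker Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of P.~Sun: if a skew product with $C^{1+\alpha}$ fiber maps preserves an ergodic measure with nonzero fiber Lyapunov exponents, then it has ergodic measures of every entropy between that of the base and that of the given measure. We enlarge the base to the relative Pinsker factor. This costs no entropy and makes the system mixing along fibers, so that orbit segments can be joined at the first returns of the base to a single set. Every subshift of entropy below the fiber entropy then embeds in the fibers.
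\end{abstract}

\maketitle

\section{Introduction}

A basic question about a dynamical system is which numbers occur as entropies of its ergodic measures. For a diffeomorphism, hyperbolicity gives an answer. Recall that an ergodic measure is hyperbolic if none of its Lyapunov exponents vanishes.

\begin{thm}\textnormal{(Katok, \cite{Ka,KM})}
Let $\mu$ be an ergodic hyperbolic measure of positive entropy for a $C^{1+\alpha}$ diffeomorphism $f$ of a compact manifold. Then $f$ has horseshoes whose entropy exceeds any given number smaller than $h_\mu(f)$.
\end{thm}

It follows that each number in $[0,h_\mu(f)]$ is the entropy of an ergodic measure. Without hyperbolicity there may be no horseshoe, as Herman's minimal diffeomorphism of positive entropy shows \cite{He}. Katok conjectured that all intermediate entropies occur nevertheless. A recent preprint of Lin and Tian \cite{LT} gives counterexamples to the general conjecture. For skew products that are hyperbolic only along the fibers, the intermediate entropies were obtained by Sun \cite{Sun}, building on \cite{Sun0}. Our purpose is to give a simpler proof of his theorem.

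Let $g$ be an invertible measure preserving transformation of a Lebesgue probability space $(X,\nu)$, and let $Y$ be a closed Riemannian manifold. Let $F(x,y)=(gx,f_xy)$ be a measurable map of $X\times Y$, where each $f_x$ is a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$. As usual in Pesin theory for such maps, it is understood that
\begin{equation}\label{int}
\log^+\|f_x\|_{C^{1+\alpha}},\ \log^+\|f_x^{-1}\|_{C^1}\in L^1(\nu).
\end{equation}
Let $\mu=\int\sigma_x\,d\nu$ be an ergodic invariant measure of $F$, where $\sigma_x$ is a probability measure on the fiber $\{x\}\times Y$.

\begin{main}\textnormal{(Sun, \cite{Sun})}
Suppose that for $\mu$-almost every $(x,y)$ and every nonzero $v\in T_yY$,
$$\lim_{n\to\infty}\frac1n\log\|d_y(f_{g^{n-1}x}\circ\dots\circ f_x)v\|\ne0.$$
Then every $h\in[h_\nu(g),h_\mu(F)]$ is the entropy of an ergodic invariant measure of $F$ that projects to $\nu$. In particular, if $h_\nu(g)=0<h_\mu(F)$, then all entropies in $[0,h_\mu(F)]$ occur.
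\end{main}

\begin{remark}
In \cite{Sun0,Sun} the dependence of $f_x$ on $x$ is left implicit, and the regular neighborhoods of Pesin theory are taken as given. Condition \eqref{int} is the standard one under which they exist. It is automatic when $F$ is a $C^{1+\alpha}$ diffeomorphism of a compact manifold. We use it only to obtain the two facts from which those neighborhoods are built: the conclusion of Theorem \ref{ThOP}, and the subexponential growth of $\|f_x\|_{C^{1+\alpha}}$ along orbits.
\end{remark}

Like Katok and Sun, we join orbit segments that begin and end in a small set $P$, and shadow the result. The obstacle is that the possible lengths of such segments depend on the fiber. Sun selects a length on each fiber, which gives a return map of the base that need not be injective or surjective. He then proves that its return time is integrable, extracts a kernel on which it is invertible, carries rectangles across the exceptional fibers, and estimates the average return time.

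We remove the obstacle by changing the base. Over the relative Pinsker factor, martingale convergence shows that \emph{every} sufficiently long return of the base to a suitable set is realized by many orbit segments from $P$ to $P$. So an ordinary first return map will do, and none of the four steps above is needed. We also arrange that shadowing preserves itineraries with respect to a fixed partition. This dispenses with separated sets and Katok's entropy formula. The outcome is an embedding of a direct product (Theorem \ref{ThEmb}), from which the entropy is read off exactly.

The individual tools are known. Huang and Lu \cite{HL} used the relative Pinsker factor to find weak horseshoes in random systems of positive entropy. Huang, Lian and Lu \cite{HLL} constructed random horseshoes for systems that are uniformly hyperbolic on fibers, taking topological mixing on fibers as a hypothesis. Theorem \ref{ThMix} is a relative form of the Rohlin--Sinai argument \cite{RS}. The averaging in Lemma \ref{LeGrid} is a variant of a device of Ledrappier and Strelcyn \cite{LS}, and coding words between markers is the method of Krieger \cite{Kr}.

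\section{Entropy and Partitions on Fibers}

This section recalls two classical theorems and chooses the partition used for coding.

We regard a finite partition $\eta$ of $Y$ also as a partition of $X\times Y$. Let $\eta_x^n$ be the restriction of $\bigvee_{k=0}^{n-1}F^{-k}\eta$ to the fiber over $x$, and let $\eta_x^n(y)$ be its atom containing $(x,y)$. The fiber entropy $h^g(f)$ of $\mu$ is defined by
$$h^g(f,\eta)=\lim_{n\to\infty}\frac1n\int H_{\sigma_x}(\eta_x^n)\,d\nu,\qquad h^g(f)=\sup_\eta h^g(f,\eta).$$
The supremum is the limit along any increasing sequence of finite partitions that separates the points of $Y$.

\begin{thm}\label{ThAR}\textnormal{(Abramov and Rohlin, \cite{AR})}
The entropy of any $F$-invariant measure projecting to $\nu$ is the sum of $h_\nu(g)$ and its fiber entropy. In particular, $h_\mu(F)=h_\nu(g)+h^g(f)$.
\end{thm}

We also use this addition formula in Pinsker's form (see \cite{Gl}). For a $\sigma$-algebra $\mathcal C=F^{-1}\mathcal C$, let $h(\mathcal C)$ be the entropy of the corresponding factor of $(F,\mu)$. For a finite partition $\xi$ of $X\times Y$, write $\xi_n^\infty=\bigvee_{k\ge n}F^{-k}\xi$. Then
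\begin{equation}\label{add}
h(\mathcal C\vee\xi_{-\infty}^\infty)=h(\mathcal C)+H_\mu(\xi\mid\mathcal C\vee\xi_1^\infty).
\end{equation}

\begin{thm}\label{ThSMB}\textnormal{(Belinskaja, \cite{Be}; see also \cite{Bo})}
For every finite partition $\eta$ of $Y$ and $\mu$-almost every $(x,y)$,
$$\lim_{n\to\infty}-\frac1n\log\sigma_x(\eta_x^n(y))=h^g(f,\eta).$$
\end{thm}

Embed $Y$ smoothly in some $\mathbb R^D$. All Riemannian metrics on $Y$ are equivalent, so we may use the induced one. Fix a compact tubular neighborhood $U$ of $Y$ on which the nearest point retraction onto $Y$ is smooth.

\begin{lemma}\label{LeGrid}
Let $b<h^g(f)$. There is a partition of $\mathbb R^D$ into cubes such that:
\begin{enumerate}
\item every cube that meets $Y$ lies in $U$;
\item the induced finite partition $\eta$ of $Y$ satisfies $h^g(f,\eta)>b$;
\item the distance $\rho(y)$ from $y$ to the boundary of its cube satisfies $\log\rho\in L^1(\mu)$.
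\end{enumerate}
\end{lemma}

\begin{proof}
Translate the dyadic grid of side $2^{-k}$ by $t\in[0,1]^D$. For this grid, $\rho(y)=\min_i\operatorname{dist}(y_i-t_i,2^{-k}\mathbb Z)$, so $\int|\log\rho(y)|\,dt$ is finite and independent of $y$. By Fubini's theorem there is a $t$ for which (3) holds for all $k$. For this $t$ the partitions increase with $k$ and their diameters tend to zero. Hence (1) and (2) hold for large $k$.
\end{proof}

\section{Recurrence}

Here we show that the base can be enlarged at no cost, and that afterwards returns occur at all large times permitted by the base. If $h_\nu(g)=\infty$, then $\mu$ itself proves the Main Theorem, so we assume $h_\nu(g)<\infty$.

Let $\mathcal B$ be the $\sigma$-algebra of measurable sets of the form $E\times Y$. Among the invariant $\sigma$-algebras $\mathcal C\supset\mathcal B$ with $h(\mathcal C)=h(\mathcal B)$ there is a largest one, the \emph{relative Pinsker algebra} (see \cite[Section 3.3]{HL}). When $h_\nu(g)=0$ it is the usual Pinsker algebra of $(F,\mu)$. We call the base \emph{saturated} if this algebra equals $\mathcal B$ mod $0$.

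\begin{pro}\label{PrBase}
It suffices to prove the Main Theorem when the base is aperiodic and saturated.
\end{pro}

\begin{proof}
Let $\theta:(X',\nu',g')\to(X,\nu,g)$ be a factor map with $h_{\nu'}(g')=h_\nu(g)$, and put $F'(x',y)=(g'x',f_{\theta x'}y)$. If $m'$ is an ergodic measure of $F'$ projecting to $\nu'$, then $m=(\theta\times\mathrm{id})_*m'$ is an ergodic measure of $F$ projecting to $\nu$. The two have the same entropy. Indeed, $h_m(F)\le h_{m'}(F')$ because $m$ is a factor of $m'$. The reverse inequality follows from Theorem \ref{ThAR}, since conditioning on $X'$ instead of $X$ cannot increase the fiber entropy. So we may replace $F$ by $F'$ whenever $\mu$ lifts to an ergodic measure of $F'$ projecting to $\nu'$. The exponents and condition \eqref{int} are unaffected.

We do this twice. First we multiply the base by an irrational rotation whose product with $(F,\mu)$ is ergodic; all but countably many angles qualify. The base is now aperiodic. Next we let $\pi:X\times Y\to X'$ be the factor map defined by the relative Pinsker algebra. The map $(x,y)\mapsto(\pi(x,y),y)$ is an isomorphism of $\mu$ onto a lift of $\mu$ to $X'\times Y$, with inverse $\theta\times\mathrm{id}$. The new base is saturated by maximality, and it is still aperiodic.
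\end{proof}

\begin{thm}\label{ThMix}\textnormal{(Mixing along Fibers)}
Suppose that the base is saturated. Let $P\subset X\times Y$ be measurable and put $p(x)=\sigma_x(P)$. Then for $\nu$-almost every $x$,
$$\sigma_x(P\cap F^{-n}P)-p(x)\,p(g^nx)\longrightarrow0\qquad(n\to\infty).$$
\end{thm}

\begin{proof}
Let $\xi=\{P,P^c\}$, $\mathcal F_n=\mathcal B\vee\xi_n^\infty$ and $\mathcal T=\bigcap_n\mathcal F_n$. Then $\mathcal T$ is invariant and $\mathcal B\subset\mathcal T\subset\mathcal F_1$. So neither the left side nor the last term of \eqref{add} changes when $\mathcal C=\mathcal B$ is replaced by $\mathcal C=\mathcal T$. Hence $h(\mathcal T)=h(\mathcal B)$, and $\mathcal T=\mathcal B$ mod $0$ by saturation.

By the reverse martingale theorem, $e_n=E_\mu(1_P\mid\mathcal F_n)-p$ tends to $0$ $\mu$-almost everywhere. Since $F^{-n}P\in\mathcal F_n$, $\mathcal B\subset\mathcal F_n$ and $\sigma_x(F^{-n}P)=p(g^nx)$, we have for almost every $x$
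$$\sigma_x(P\cap F^{-n}P)=\int_{F^{-n}P}E_\mu(1_P\mid\mathcal F_n)\,d\sigma_x=p(x)\,p(g^nx)+\int_{F^{-n}P}e_n\,d\sigma_x.$$
As $|e_n|\le1$, the last term tends to $0$ for almost every $x$ by bounded convergence.
\end{proof}

\section{Proof of the Main Theorem}

From now on the base is aperiodic and saturated. We prove the following statement, and deduce the Main Theorem from it in Section \ref{SeEnt}.

\begin{thm}\label{ThEmb}
Let $(\Sigma,S)$ be a two-sided subshift on a finite alphabet with $h_{\mathrm{top}}(\Sigma)<h^g(f)$. There are an invariant set $X_0\subset X$ of full measure and a measurable injection $\Phi:X_0\times\Sigma\to X\times Y$, preserving the first coordinate, such that $\Phi\circ(g\times S)=F\circ\Phi$.
\end{thm}

Fix $b$ with $h_{\mathrm{top}}(\Sigma)<b<h^g(f)$, and take $\eta$ and $\rho$ from Lemma \ref{LeGrid}.

\subsection{Regular Tube}

We need a form of Katok's shadowing lemma that preserves $\eta$-itineraries. We derive it from the linear theory by the usual contraction argument.

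A positive measurable function $\varphi$ on $X\times Y$ is \emph{tempered} if $\frac1n\log\varphi(F^nz)\to0$ as $n\to\pm\infty$ for $\mu$-almost every $z$. By Birkhoff's theorem this holds if $\log\varphi\in L^1(\mu)$. Products, real powers and minima of finitely many tempered functions are tempered. The reduction theorem for linear cocycles, applied to the fiber derivative, reads as follows.

\begin{thm}\label{ThOP}\textnormal{(Oseledets and Pesin, \cite[Theorem S.2.10]{KM})}
Suppose that $\log^+\|(d_yf_x)^{\pm1}\|\in L^1(\mu)$ and that no exponent vanishes. Then there are $\lambda\in(0,1)$ and linear isomorphisms $L_z:\mathbb R^u\times\mathbb R^s\to T_yY$, measurable in $z=(x,y)$, such that $\|L_z\|$ and $\|L_z^{-1}\|$ are tempered and, almost everywhere,
$$L_{Fz}^{-1}\circ d_yf_x\circ L_z=C_z^u\oplus C_z^s,\qquad\|(C_z^u)^{-1}\|\le\lambda^2,\quad\|C_z^s\|\le\lambda^2.$$
\end{thm}

Given sets $P\subset\Gamma\subset X\times Y$, a \emph{chain} is a sequence $z_n=(g^nx,y_n)\in\Gamma$, $n\in\mathbb Z$, such that for each $n$ either $z_{n+1}=Fz_n$, or both $Fz_n$ and $z_{n+1}$ lie in $P$. The set $P$ below plays the role of Sun's regular tube.

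\begin{pro}\label{PrTube}
There are an invariant set $\Gamma$ of full measure and a set $P\subset\Gamma$ with $\mu(P)>0$ having the following property. To each chain $(z_n)$ one can assign an $F$-orbit $(\hat z_n)$ such that, for all $n$, the points $\hat z_n$ and $z_n$ lie in the same fiber and in the same atom of $\eta$. The assignment is measurable and commutes with the shift of indices.
\end{pro}

\begin{proof}
\emph{Charts.} Extend $f_x$ to a map $U\to Y$ by composing it with the retraction. By \eqref{int}, its derivative has a tempered $\alpha$-H\"older constant $K(x)\ge1$. At points of $Y$ this derivative vanishes on normal vectors. Extend $L_z$ by a measurable orthonormal frame of the normal space, and count the new coordinates as stable. The conclusion of Theorem \ref{ThOP} then holds with $L_z$ mapping onto $\mathbb R^D$. Give $\mathbb R^u\times\mathbb R^s$ the norm $\max(|v^u|,|v^s|)$ and let $Q$ be its closed unit ball. For maps defined on $Q$ write $\|\phi\|_1=\max(\sup|\phi|,\sup\|d\phi\|)$.

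Put $\delta=(1-\lambda)/3$ and
$$r_0(z)=\min\left\{\frac{\rho(y)}{2\|L_z\|},\ \left(\frac{\lambda\delta}{K(x)\|L_{Fz}^{-1}\|\,\|L_z\|^{1+\alpha}}\right)^{1/\alpha}\right\},\qquad r(z)=\inf_{n\in\mathbb Z}\lambda^{-|n|}r_0(F^nz).$$
The function $r_0$ is tempered. So there is an invariant set $\Gamma$ of full measure on which the conclusion of Theorem \ref{ThOP} holds, $0<r\le r_0$, and $\lambda\le r(z)/r(Fz)\le\lambda^{-1}$. For $z=(x,y)\in\Gamma$ define the affine chart $\psi_z(v)=y+r(z)L_zv$. By the first term in $r_0$, the set $\psi_z(Q)$ lies in the cube containing $y$. On $Q$ write
$$\psi_{Fz}^{-1}\circ f_x\circ\psi_z=A_z+\phi_z,\qquad A_z=A^u_z\oplus A^s_z=\frac{r(z)}{r(Fz)}\,(C_z^u\oplus C_z^s).$$
Then $\|(A_z^u)^{-1}\|\le\lambda$ and $\|A_z^s\|\le\lambda$. Also $\phi_z(0)=0$, and for $v\in Q$ the second term in $r_0$ gives
$$\|d_v\phi_z\|\le\lambda^{-1}\|L_{Fz}^{-1}\|\cdot K(x)\big(r(z)\|L_z\|\big)^\alpha\cdot\|L_z\|\le\delta.$$
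Hence $\|\phi_z\|_1\le\delta$.

\emph{The tube.} Choose $M\ge1$ such that $\{Fz: z\in\Gamma,\ \|f_x\circ\psi_z\|_1\le M\}$ has positive measure. The space of affine maps $\Lambda$ with the norm $|\Lambda(0)|+\|d\Lambda\|$ is separable. So this set has a subset $P$ of positive measure such that any two of the maps $\psi_w^{-1}$, $w\in P$, differ by at most $\delta/M$. For a chain $(z_n)$ put $A_n=A_{z_n}$ and write
$$\psi_{z_{n+1}}^{-1}\circ f_{g^nx}\circ\psi_{z_n}=A_n+\phi_n.$$
Then $\phi_n-\phi_{z_n}=(\psi_{z_{n+1}}^{-1}-\psi_{Fz_n}^{-1})\circ f_{g^nx}\circ\psi_{z_n}$. This vanishes unless $Fz_n,z_{n+1}\in P$, in which case its norm is at most $\delta$. Thus $\|\phi_n\|_1\le2\delta$ for all $n$.

\emph{Shadowing.} For a sequence $(v_n)\in Q^{\mathbb Z}$, the equations $v_{n+1}=A_nv_n+\phi_n(v_n)$ are equivalent to
$$v_n^u=(A_n^u)^{-1}\big(v_{n+1}^u-\phi_n^u(v_n)\big),\qquad v_n^s=A_{n-1}^sv_{n-1}^s+\phi_{n-1}^s(v_{n-1}).$$
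In the supremum norm, the right sides are bounded by $\lambda+2\delta<1$ and are Lipschitz with the same constant. They define a contraction of $Q^{\mathbb Z}$, so there is exactly one solution. The points $\hat y_n=\psi_{z_n}(v_n)$ satisfy $\hat y_{n+1}=f_{g^nx}(\hat y_n)$, and in particular they lie in $Y$. Moreover $\hat y_n$ lies in the cube containing $y_n$. Put $\hat z_n=(g^nx,\hat y_n)$. The solution is the limit of the iterates of the zero sequence, so it depends measurably on the chain. By uniqueness, shifting the chain shifts the solution.
\end{proof}

\subsection{Control of Return Time}

Let $W_n$ be the set of words of length $n$ in $\Sigma$. Call an atom of $\eta_x^n$ \emph{returning} if it meets $P\cap F^{-n}P$ in a set of positive $\sigma_x$-measure.

\begin{lemma}\label{LeRet}
There is a set $B\subset X$ of positive measure, with first return time $\tau$, such that $\eta_x^{\tau(x)}$ has at least $|W_{\tau(x)}|$ returning atoms for almost every $x\in B$.
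\end{lemma}

\begin{proof}
Choose $c>0$ such that $E=\{x:\sigma_x(P)>c\}$ has positive measure. For almost every $x\in E$, the following hold for all sufficiently large $n$ with $g^nx\in E$:
\begin{enumerate}
\item $\sigma_x(P\cap F^{-n}P)>c^2/2$, by Theorem \ref{ThMix};
\item the atoms of $\eta_x^n$ of measure greater than $e^{-bn}$ have total measure less than $c^2/4$, by Theorem \ref{ThSMB};
\item $|W_n|\le c^2e^{bn}/4$, because $h_{\mathrm{top}}(\Sigma)<b$.
\end{enumerate}
By (1) and (2) there are at least $c^2e^{bn}/4$ returning atoms, hence at least $|W_n|$.

Choose $N$ and a set $E'\subset E$ of positive measure on which ``sufficiently large'' can be taken to mean $n\ge N$. Since $g$ is aperiodic, some level of a Rohlin tower of height $N$ meets $E'$ in a set $B$ of positive measure. For almost every $x\in B$ we have $N\le\tau(x)<\infty$ and $g^{\tau(x)}x\in E$, so the count applies with $n=\tau(x)$.
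\end{proof}

\subsection{Construction of the Embedding}

For $x\in B$, order lexicographically the words in $W_{\tau(x)}$ and the itineraries of the returning atoms of $\eta_x^{\tau(x)}$. Assign the $j$-th atom to the $j$-th word, as Lemma \ref{LeRet} allows. For each $w\in W_{\tau(x)}$ choose a point
$$q(x,w)\in P\cap F^{-\tau(x)}P$$
in the atom assigned to $w$. A Borel subset of $X\times Y$ has a Borel section over almost all of its projection to $X$ (see \cite[Theorem 18.1]{Ke}). As there are countably many words, we may take $q$ measurable after discarding a null set of $x$.

Let $X_0$ be the set of points whose orbits avoid the discarded null sets and visit $B$ infinitely often in both directions. It is invariant, and it has full measure because $g$ is ergodic. Given $(x,\omega)\in X_0\times\Sigma$, let $\dots<t_i<t_{i+1}<\cdots$ be the times $t$ with $g^tx\in B$, and put
$$z_n=F^{\,n-t_i}\,q\big(g^{t_i}x,\ \omega_{t_i}\omega_{t_i+1}\cdots\omega_{t_{i+1}-1}\big)\qquad\text{for }t_i\le n<t_{i+1}.$$
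This is a chain, since $z_{t_i}$ and $Fz_{t_i-1}$ lie in $P$ for each $i$. Define $\Phi(x,\omega)=\hat z_0$ by Proposition \ref{PrTube}.

The map $\Phi$ is measurable and preserves the first coordinate. Replacing $(x,\omega)$ by $(gx,S\omega)$ shifts the chain, so $\Phi\circ(g\times S)=F\circ\Phi$. Finally, $\omega$ can be recovered from $\Phi(x,\omega)$. The coordinate $x$ gives the times $t_i$. The $\eta$-itinerary of $\Phi(x,\omega)$ on $[t_i,t_{i+1})$ is that of the chain, so it identifies the atom assigned to $\omega_{t_i}\cdots\omega_{t_{i+1}-1}$, and hence this word. Thus $\Phi$ is injective, and Theorem \ref{ThEmb} is proved. \qed

\subsection{Computation of Entropy}\label{SeEnt}

For $h=h_\mu(F)$ take $\mu$. Otherwise write $h=h_\nu(g)+\log\beta$. By Theorem \ref{ThAR}, $0\le\log\beta<h^g(f)$. There is a subshift $\Sigma$ of topological entropy $\log\beta$ that carries a mixing measure $m$ of entropy $\log\beta$. For $\beta=1$ take a fixed point, and for $\beta>1$ take the two-sided $\beta$-shift with its Parry measure \cite{Pa,Sm}.

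The product $\nu\times m$ is ergodic for $g\times S$ and has entropy $h$. A measurable injection between standard spaces is an isomorphism onto the image measure. Therefore $\Phi_*(\nu\times m)$ is an ergodic invariant measure of $F$ that projects to $\nu$ and has entropy $h$. With Proposition \ref{PrBase}, this proves the Main Theorem. \qed

\end{document}
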